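\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\UU{\mathcal{U}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Diff{Diff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Small $C^1$ actions and bounded orbits in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on manifolds, Thurston stability, hyperbolic monodromy, fibered $3$--manifold}

\begin{abstract}
Let $G$ be a semidirect product of a finitely generated group $H$ with $\bZ$, whose monodromy on $H^1(H,\bR)$ is hyperbolic. Bonatti, Kim, Koberda and Triestino proved that a $C^1$ action of $G$ on a compact manifold is trivial on $H$ as soon as it is close enough to the trivial action. We give a short, self-contained proof of their theorem. A sequence of counterexamples, rescaled by the largest displacement of a generator of $H$, produces a nonzero class in $H^1(H,\bR)$ with a bounded monodromy orbit, and no such class exists.

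\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85. Secondary 20E22.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns actions of semidirect products by diffeomorphisms near the identity. Throughout, $M$ is a compact manifold, which may have boundary and need not be connected. Consider an extension
\begin{equation}\label{eq:ext}
1\to H\to G\to\bZ\to 1,
\end{equation}
and let $t\in G$ be a lift of $1\in\bZ$. The automorphism $\psi(h)=tht^{-1}$ of $H$ acts on $H^1(H,\bR)=\Hom(H,\bR)$ by $\psi^*v=v\circ\psi$. This linear map, the \emph{monodromy}, does not depend on the lift. We call it \emph{hyperbolic} if none of its complex eigenvalues lies on the unit circle. The case $H^1(H,\bR)=0$ is allowed.

\subsection{Main result}
Our purpose is to give a simple proof of the following theorem \cite[Theorem 1.1]{BKKT}.

\begin{thm}[Bonatti--Kim--Koberda--Triestino]\label{thm:main}
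Assume that the group $H$ in \eqref{eq:ext} is finitely generated and that $\psi^*$ is hyperbolic. Then the trivial representation has a neighborhood $\UU$ in $\Hom(G,\Diff^1(M))$ such that $\rho(H)=1$ for every $\rho\in\UU$.
\end{thm}

The motivating special case in \cite{BKKT} is that of fibered $3$--manifolds.

\begin{cor}
Let $T$ be the mapping torus of a homeomorphism of a compact connected surface $\Sigma$, acting hyperbolically on $H^1(\Sigma,\bR)$. Then every $C^1$ action of $\pi_1(T)$ on $M$ close enough to the trivial one is trivial on $\pi_1(\Sigma)$.
\end{cor}

The proof of Theorem~\ref{thm:main} rests on one observation: conjugating by a diffeomorphism $C^1$--near the identity multiplies the maximal displacement of a map by at most $1+o(1)$. Hence the homomorphism $H\to\bR^N$ given by Thurston's rescaling argument is bounded on every $G$--conjugacy class, provided that we rescale at a point of maximal displacement.

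\subsection{Relation to earlier work}
The construction of a homomorphism as a limit of normalized displacements is due to Thurston \cite{Thurston}. Short proofs of his stability theorem were given by Reeb--Schweitzer \cite{RS} and Schachermayer \cite{Sch}. The method was adapted to perturbations by Langevin--Rosenberg \cite{LR}, Stowe \cite{Stowe} and Bonatti \cite{Bonatti}, among others, and a version for sequences of actions near a fixed point is recorded in \cite[Lemma 2.1]{McCarthy}.

McCarthy \cite{McCarthy} obtained the conclusion of Theorem~\ref{thm:main} for finitely presented, torsion--free abelian--by--cyclic groups with hyperbolic monodromy. The idea of seeking a contradiction where the displacement is maximal comes from her paper, and our inequality \eqref{eq:conj} is a crude form of the first estimate in the proof of her Lemma 4.1. Related methods were applied to actions on the interval by Bonatti--Monteverde--Navas--Rivas \cite{BMNR}.

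The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, which extends McCarthy's. It quotes Bonatti's approximate linearization lemma for words of bounded length \cite[Lemma 2.2]{BKKT}. It then chooses generators adapted to $H_1(H,\bZ)$ and bounds the errors caused by commutators and torsion \cite[Lemma 3.1]{BKKT}. Next it shows that a matrix of displacements is approximately multiplied by $\psi^*$ when the base point is moved by $t^{-1}$ \cite[Lemma 3.2]{BKKT}. Finally it passes to a power of $t$ and compares the stable and unstable components of that matrix.

None of these steps is needed below. We pass to the limit before using the monodromy, so we work with an exact homomorphism, which kills commutators and torsion automatically. We also need only an upper bound for the displacement of a conjugate, so nothing has to be followed along an orbit of $t$. As the argument is by contradiction, it does not estimate the size of $\UU$.

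Section~\ref{sec:general}, which is not used in the proof, shows that the same argument covers all of McCarthy's groups and that hyperbolicity is necessary.

\section{Preliminaries}

We will use two standard facts, whose proofs we include.

\subsection{The space of $C^1$ actions}
Let $G$ be finitely generated. The space $\Hom(G,\Diff^1(M))$ carries the metrizable topology of $C^1$ convergence on a finite generating set. Since $\Diff^1(M)$ is a topological group, a sequence $\rho_n$ tends to the trivial representation if and only if $\rho_n(g)\to\id$ for each fixed $g\in G$.

Fix an embedding $M\subset\bR^N$. All distances and Lipschitz constants refer to the Euclidean norm $|\cdot|$.

\begin{lem}\label{lem:lip}
If $f_n\to\id$ in $\Diff^1(M)$, then the Lipschitz constant of $u_n=f_n-\id\colon M\to\bR^N$ tends to $0$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many small coordinate balls or half-balls whose charts are bi-Lipschitz. On each of them the Lipschitz constant of $u_n$ tends to $0$, by the mean value inequality. Let $r>0$ be a Lebesgue number of the cover. If no member of the cover contains both $x$ and $y$, then $|x-y|\ge r$, and so $|u_n(x)-u_n(y)|\le 2r^{-1}(\max_M|u_n|)\,|x-y|$. This constant also tends to $0$.
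\end{proof}

\subsection{Hyperbolic monodromies}
Hyperbolicity will enter only through the next lemma.

\begin{lem}\label{lem:hyp}
Let $A$ be an automorphism of a finite dimensional real vector space $V$. If some $v\neq0$ has a bounded orbit $\{A^kv: k\in\bZ\}$, then $A$ has a complex eigenvalue of modulus one.
\end{lem}

\begin{proof}
The vectors of $V\otimes\bC$ with bounded orbit form a nonzero $A$--invariant subspace, which must contain an eigenvector. Its eigenvalue $\lambda$ satisfies $\sup_{k\in\bZ}|\lambda|^k<\infty$, so $|\lambda|=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $S$ be any finite generating set of $H$, and let $\ell$ be the word length on $H$ with respect to $S\cup S^{-1}$.

\subsection{Rescaling by the maximal displacement}
Here we use only that $H$ is a finitely generated normal subgroup of $G$.

\begin{lem}\label{lem:key}
Suppose that $\rho_n\in\Hom(G,\Diff^1(M))$ tends to the trivial representation, and that $\rho_n(H)\neq1$ for all $n$. Then there is a nonzero homomorphism $\varphi\colon H\to\bR^N$ such that
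\[
|\varphi(ghg^{-1})|\le\ell(h)\qquad\text{for all } g\in G,\ h\in H.
\]
\end{lem}

\begin{proof}
For $g\in G$, write $g_n=\rho_n(g)$ and $\|g\|_n=\max_{x\in M}|g_nx-x|$, and let $L_n(g)$ be the Lipschitz constant of $g_n-\id$. By Lemma~\ref{lem:lip}, we have $L_n(g)\to0$ for each $g$.

Put $\epsilon_n=\max_{s\in S}\|s\|_n$, which is positive because $\rho_n(H)\ne1$. Since $\|gh\|_n\le\|g\|_n+\|h\|_n$ and $\|g^{-1}\|_n=\|g\|_n$, we have
\begin{equation}\label{eq:length}
\|h\|_n\le\ell(h)\,\epsilon_n\qquad\text{for all }h\in H.
\end{equation}
Choose a point $x_n\in M$ which some element of $S$ moves by exactly $\epsilon_n$ under $\rho_n$, and define
\[
\varphi_n(h)=\frac{h_nx_n-x_n}{\epsilon_n}\in\bR^N\qquad\text{for }h\in H.
\]
For each $h$ this sequence is bounded, by \eqref{eq:length}. As $H$ is countable, we may pass to a subsequence along which $\varphi_n$ converges pointwise to a map $\varphi\colon H\to\bR^N$. Since $S$ is finite, $\max_{s\in S}|\varphi(s)|=1$, and so $\varphi\ne0$.

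Let $g,h\in H$. Comparing the values of $g_n-\id$ at $h_nx_n$ and at $x_n$, we get
\[
|\varphi_n(gh)-\varphi_n(h)-\varphi_n(g)|
=\frac{|(g_n-\id)(h_nx_n)-(g_n-\id)(x_n)|}{\epsilon_n}
\le L_n(g)\,|\varphi_n(h)|\longrightarrow0.
\]
Thus $\varphi$ is a homomorphism.

Now let $g\in G$ and $h\in H$. The map $g_n$ is a $(1+L_n(g))$--Lipschitz bijection of $M$, so
\begin{equation}\label{eq:conj}
\|ghg^{-1}\|_n=\max_{y\in M}|g_nh_ny-g_ny|\le(1+L_n(g))\,\|h\|_n.
\end{equation}
With \eqref{eq:length}, this gives $|\varphi_n(ghg^{-1})|\le(1+L_n(g))\,\ell(h)$. Keeping $g$ and $h$ fixed and letting $n\to\infty$, we obtain the stated bound.
\end{proof}

Note that no uniformity in $g$ is required of the convergence $L_n(g)\to0$. The bound is independent of $g$ because $1+L_n(g)$ has the same limit for every $g$.

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no such neighborhood $\UU$, then there is a sequence $\rho_n$ as in Lemma~\ref{lem:key}. Let $v\in H^1(H,\bR)$ be a nonzero coordinate of the resulting homomorphism $\varphi$. Then
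\[
\left|\big((\psi^*)^kv\big)(s)\right|=|v(t^kst^{-k})|\le1\qquad\text{for all }k\in\bZ,\ s\in S.
\]
Restriction to $S$ embeds $H^1(H,\bR)$ linearly in $\bR^S$, so the orbit of $v$ under $\psi^*$ is bounded. By Lemma~\ref{lem:hyp}, this contradicts the hyperbolicity of $\psi^*$.
\end{proof}

\section{General kernels and sharpness}\label{sec:general}

\subsection{Infinitely generated kernels}
The kernel $H$ of one of McCarthy's groups need not be finitely generated. For example, it is $\bZ[1/2]$ for the group $\langle t,b\mid tbt^{-1}=b^2\rangle$. The next statement contains both her theorem and Theorem~\ref{thm:main}.

\begin{prop}\label{prop:general}
Assume that the group $G$ in \eqref{eq:ext} is finitely generated, that $H^1(H,\bR)$ is finite dimensional, and that $\psi^*$ is hyperbolic. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Multiplying generators of $G$ by powers of $t$, we find a finite set $S\subset H$ such that $S\cup\{t\}$ generates $G$. The conjugates of the elements of $S\cup S^{-1}$ then generate $H$. Let $\ell$ be the word length with respect to all these conjugates.

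Repeat the proof of Lemma~\ref{lem:key} with this $S$ and this $\ell$. Inequality \eqref{eq:conj} does not depend on \eqref{eq:length}, and together with the subadditivity of $\|\cdot\|_n$ it gives $\|h\|_n\le(\ell(h)+o(1))\,\epsilon_n$ for each fixed $h\in H$. This can replace \eqref{eq:length} in both of its uses.

If the conclusion fails, we therefore get a nonzero $v\in H^1(H,\bR)$ with $|((\psi^*)^kv)(h)|\le\ell(h)$ for all $k\in\bZ$ and $h\in H$. The evaluations at elements of $H$ span the dual of the finite dimensional space $H^1(H,\bR)$. So the orbit of $v$ is bounded, and Lemma~\ref{lem:hyp} gives a contradiction.
\end{proof}

\subsection{Non-hyperbolic monodromies}
Actions on the interval arising from non-hyperbolic matrices are constructed in \cite{BMNR}. On the torus, an elementary skew product shows that the hypothesis on $\psi^*$ cannot be weakened.

\begin{prop}
If $\psi^*$ has an eigenvalue of modulus one, then there are real analytic actions $\rho_n$ of $G$ on $\bR^2/\bZ^2$ which tend to the trivial action in the $C^\infty$ topology and satisfy $\rho_n(H)\neq1$.
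\end{prop}

\begin{proof}
Choose $\theta\in\bR$ and a nonzero homomorphism $v\colon H\to\bC$ with $v\circ\psi=e^{2\pi i\theta}v$. For $n\ge1$ and $h\in H$, set
\[
\rho_n(t)(x,y)=(x-\theta/n,\ y),\qquad
\rho_n(h)(x,y)=\Big(x,\ y+e^{-n}\operatorname{Re}\big(v(h)e^{2\pi inx}\big)\Big).
\]
The second formula defines an action of $H$, and $\rho_n(t)\rho_n(h)\rho_n(t)^{-1}=\rho_n(\psi(h))$. So $\rho_n$ is an action of $G=H\rtimes_\psi\langle t\rangle$. Both $\rho_n(t)$ and $\rho_n(h)$ tend to the identity in the $C^\infty$ topology, and $\rho_n(h)\neq\id$ whenever $v(h)\neq0$.
\end{proof}

\end{document}
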